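\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A short proof of the well-posedness of conformal Bach flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article we give a short proof of the theorem of Chen, Lu, and Qing on the short-time
existence and uniqueness of conformal Bach flow from $C^{4+\alpha}$ initial metrics.
The pressure depends on the metric in a Lipschitz way in the $C^4$-norm, so it can be treated as a
lower order term. In a gauge defined by a Euclidean embedding, existence and uniqueness then come
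from one contraction lemma. We also show that no derivative is lost when the gauge is removed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sect intro}

In dimension 4 the Bach tensor $B$ is a multiple of the gradient of the Weyl energy, which makes
it a natural velocity for a flow in conformal geometry. The equation $\partial_t g=B$, however, is
degenerate both along diffeomorphisms and along conformal changes. Bahuaud and Helliwell
(\cite{BH11, BH15}) removed the second degeneracy by adding a multiple of $(\Delta S)g$, where $S$
is the scalar curvature, and they proved existence and uniqueness for smooth initial metrics.

Another way to control the conformal factor is to hold $S$ fixed by means of a pressure function.
Fischer (\cite{Fi04}) did this for Ricci flow, and Lu, Qing, and Zheng (\cite{LQZ14}) treated the
resulting flow by DeTurck's trick (\cite{De83}). Chen, Lu, and Qing (\cite{CLQ21}) carried the idea
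over to the Bach tensor. In dimension $n\geq 4$ their conformal Bach flow (CBF) is the system
\begin{equation} \label{eq cbf}
\begin{cases}
\partial_t g=2(n-2)\left(B(g)+pg\right), \\
\left((n-1)\Delta_g+s_0\right)p=\nabla^2\cdot B(g)-(n-2)A(g)\cdot B(g).
\end{cases}
\end{equation}
Here $s_0$ is a constant, $A$ is the Schouten tensor, and $\nabla^2\cdot B=\nabla^i\nabla^jB_{ij}$,
which contains only four derivatives of $g$ (see \S\ref{subsect bach}).
We give a new proof of their well-posedness theorem \cite[Theorem 1.1]{CLQ21}.

\begin{theorem} \label{thm main}
Let $n\geq4$ and $\alpha\in(0,1)$. Let $g_0$ be a $C^{4+\alpha}$ metric of constant scalar curvature
$s_0$ on a closed manifold $M^n$, and suppose that $(n-1)\Delta_{g_0}+s_0$ is invertible.
Then for some $T>0$ the system \eqref{eq cbf} has a solution
\[
g\in C^{4+\alpha,1+\frac{\alpha}{4}}(M\times[0,T]),\qquad p\in C^{2+\alpha,0}(M\times[0,T])
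\]
with $g(0)=g_0$, and $S_{g(t)}=s_0$ for all $t$. Any other solution in these classes with initial
metric $g_0$ agrees with $(g,p)$ as long as both are defined.
\end{theorem}

The proof in \cite[\S 2]{CLQ21} eliminates $p$ and fixes a gauge. It then linearizes the resulting
nonlocal equation, inverts the linearization by a contraction argument, estimates how the
linearization varies, and applies Newton's method to initial metrics in $C^{8+\alpha}$.
Initial metrics in $C^{4+\alpha}$ are reached by an approximation based on the Yamabe problem.
Uniqueness uses a map flow, as in \cite{Ha95, BH15}, together with a separate energy estimate.
We keep the elimination of $p$, a gauge, and a map flow, and we need none of the other steps.
This is due to two observations.

\vskip .1cm
\noindent (I) The map $g\mapsto p$ is Lipschitz from $C^4$ to $C^1$. It is therefore of lower order
in the $C^{4+\alpha}$ theory, and there is no reason to linearize it. The smoothing effect of the
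pressure equation was used in \cite{LQZ14, CLQ21} for the linearized flow. We use it for the
nonlinear flow itself.

\vskip .1cm
\noindent (II) For an embedding $\iota:M\to\mathbb{R}^d$, the tangential part of $\Delta_g^2\iota$
can serve as the DeTurck vector field. It is built from the Laplacian on functions, so its behavior
under diffeomorphisms is evident, and the calculus of map covariant derivatives in \cite{BH15} is not
needed. The corresponding map flow is the extrinsic biharmonic map heat flow (cf. \cite{LR08}), and
it is solved by the same lemma as the equation for the metric.

\vskip .1cm
We also supply a step which is not discussed in \cite{CLQ21}. The DeTurck vector field of a
$C^{4+\alpha}$ metric is only $C^{1+\alpha}$, whereas the pull-back needs diffeomorphisms of class
$C^{5+\alpha}$. We show that time integration recovers exactly the four missing derivatives.
For this kind of loss in Ricci flow see \cite{BGIM23}. The closest argument known to us is that of
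Chow (\cite[\S 4]{Ch20}), who estimates DeTurck diffeomorphisms from time-weighted bounds with a loss
in the H\"older exponent. Apart from standard facts on H\"older spaces and ordinary differential
equations, our only analytic input is the theory of linear elliptic and parabolic equations.

\vskip .1cm
The article is arranged as follows. In \S\ref{sect deturck} we introduce the DeTurck modified CBF
and solve it. In \S\ref{sect wellposed} we remove the gauge and prove Theorem \ref{thm main},
first the existence and then the uniqueness.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short-time existence of DeTurck modified CBF} \label{sect deturck}

This section has three steps. In \S\ref{subsect bach} we study the pressure and the scalar curvature.
In \S\ref{subsect gauge} we write the modified flow as a parabolic equation with a lower order
nonlocal term. In \S\ref{subsect contraction} we solve this equation. We start with notation.

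Fix a smooth embedding $\iota:M\to\mathbb{R}^d$. Let $D$ and $\exp$ be the connection and the
exponential map of the induced metric, and let $|\cdot|_r$ be the $C^r(M)$-norm for real $r\geq0$.
We use freely the interpolation inequality
$|u|_{(1-\theta)a+\theta b}\leq C|u|_a^{1-\theta}|u|_b^{\theta}$ (\cite[Appendix A]{Ho76}).

For nonintegral $r$ and $T\leq1$, let $Y^r_T$ be the space of continuous time-dependent tensors on
$M\times[0,T]$ with finite norm $\sup_t|u(t)|_r$. This is the space denoted by $C^{r,0}$ in
Theorem \ref{thm main}. For $r>4$ let
\[
X^r_T\doteqdot\{u\in Y^r_T:\ \partial_tu\in Y^{r-4}_T\},\qquad
\|u\|_{X^r_T}\doteqdot\|u\|_{Y^r_T}+\|\partial_tu\|_{Y^{r-4}_T}.
\]
By interpolation, with $C$ independent of $T$,
\begin{equation} \label{eq time holder}
|u(t)-u(s)|_{r-4\theta}\leq C|t-s|^{\theta}\|u\|_{X^r_T},\qquad 0\leq\theta\leq1 .
\end{equation}
Thus $C^{4+\alpha,1+\frac{\alpha}{4}}$ consists of those $u\in X^{4+\alpha}_T$ for which
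$\partial_tu$ is uniformly $\frac{\alpha}{4}$-H\"older in $t$.

We write $O_m$ for any term whose local components are smooth functions of the point and of the
derivatives of $g$ of order at most $m$. For uniformly positive metrics bounded in $C^m$ we have
Moser's inequality (\cite[Chapter 13]{Ta11})
\begin{equation} \label{eq moser}
|O_m|_{k+\alpha}\leq C\left(1+|g|_{k+m+\alpha}\right),\qquad k=0,1,2,\dots.
\end{equation}

%%%%%%%%%%%%%
\subsection{Bach tensor, scalar curvature, and pressure} \label{subsect bach}

Let $J\doteqdot\frac{S}{2(n-1)}$. The Schouten tensor and the Bach tensor are
\[
A=\frac{1}{n-2}(\Rc-Jg),\qquad B_{ij}=\Delta A_{ij}-\nabla^k\nabla_iA_{jk}+A^{kl}W_{iklj},
\]
where $W$ is the Weyl tensor. Since $\tr A=J$ and $\nabla^jA_{ij}=\nabla_iJ$, the tensor $B$ is
trace-free. Commuting derivatives gives
\begin{equation} \label{eq bach}
B=\Delta A-\nabla^2J+\Rm*\Rm,\qquad \nabla^jB_{ij}=\Rm*\nabla\Rm .
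\end{equation}
We set
\[
L_g\doteqdot(n-1)\Delta_g+s_0,\qquad q(g)\doteqdot\nabla^2\cdot B-(n-2)A\cdot B,\qquad
\sigma\doteqdot S_g-s_0 .
\]
By \eqref{eq bach} we have $q(g)=O_4$. This expression defines $q(g)$ for $C^4$ metrics. By
approximation it agrees with the one obtained by reading $\nabla^2\cdot B$ as a distribution.

The first variation of scalar curvature is $S'_g(h)=-\Delta\tr h+\nabla^2\cdot h-\Rc\cdot h$.
As $B$ is trace-free,
\begin{equation} \label{eq var S}
S'_g(B+pg)=q(g)-L_gp-\sigma p .
\end{equation}

\begin{lemma} \label{lem cbf keeps S}
If $(g,p)\in X^{4+\alpha}_T\times Y^{2+\alpha}_T$ solves \eqref{eq cbf} and $S_{g(0)}=s_0$, then
$S_{g(t)}=s_0$ for all $t$.
\end{lemma}

\begin{proof}
For a smooth family of metrics and $\phi\in C^\infty(M)$, integration by parts gives
\[
\frac{d}{dt}\int_M\phi\sigma\,d\mu=\int_M\partial_tg\cdot
\left(\nabla^2\phi-(\Delta\phi)g-\phi\Rc+\tfrac12\phi\sigma g\right)d\mu .
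\]
By mollification, the time integral of this identity holds whenever $g$, $Dg$, $D^2g$, and
$\partial_tg$ are continuous. Insert $\partial_tg=2(n-2)(B+pg)$ and integrate by parts again.
Since $L_gp=q(g)$, the right-hand side becomes $(n-2)^2\int_M\phi\,p\sigma\,d\mu$.
As $\phi$ is arbitrary, the continuous density $\sigma\,d\mu$ satisfies the linear ordinary
differential equation $\partial_t(\sigma\,d\mu)=(n-2)^2p\,\sigma\,d\mu$ at each point.
Hence it vanishes.
\end{proof}

From now on $g_0$ is as in Theorem \ref{thm main}. The next lemma is observation (I).

\begin{lemma} \label{lem pressure}
There is $\delta>0$ such that $L_g$ is invertible for all $g$ in
$\cU\doteqdot\{g:|g-g_0|_4\leq\delta\}$, and $P(g)\doteqdot L_g^{-1}q(g)$ satisfies
\begin{equation} \label{eq P lip}
|P(g)-P(g')|_1\leq C|g-g'|_4,\qquad g,g'\in\cU .
\end{equation}
If moreover $|g|_{4+\alpha}\leq R$, then
\begin{equation} \label{eq P tame}
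|P(g)|_{k+\alpha}\leq C_R\left(1+|g|_{k+2+\alpha}\right),\qquad 2\leq k\leq5 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell>n$, so that $W^{2,\ell}\subset C^1$. The operator $L_{g_0}:W^{2,\ell}\to L^\ell$ has index
zero, and its kernel is trivial by elliptic regularity. Since
$\|L_g-L_{g'}\|_{W^{2,\ell}\to L^\ell}\leq C|g-g'|_1$, the inverses $L_g^{-1}$ exist and are
uniformly bounded on $\cU$ when $\delta$ is small. Now \eqref{eq P lip} follows from
\[
L_g\left(P(g)-P(g')\right)=q(g)-q(g')-(L_g-L_{g'})P(g')
\]
and $|q(g)-q(g')|_0\leq C|g-g'|_4$. If $|g|_{4+\alpha}\leq R$, the coefficients of $L_g$ are bounded
in $C^{3+\alpha}$. So for $2\leq k\leq5$ elliptic Schauder theory (\cite[Chapters 6 and 9]{GT01})
gives $|P(g)|_{k+\alpha}\leq C_R(|q(g)|_{k-2+\alpha}+|P(g)|_0)$, and we apply \eqref{eq moser}.
\end{proof}

%%%%%%%%%%%%%
\subsection{DeTurck modified CBF from an embedding} \label{subsect gauge}

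We define
\[
H_g(u)\doteqdot\frac{1}{n-1}\left((\Delta_gu)g+(n-2)\nabla^2u\right),\qquad
Z(g)\doteqdot\left(\Delta_g^2\iota\right)^{\top}.
\]
Here $\Delta_g^2$ acts on the $d$ component functions of $\iota$, and $\top$ is the orthogonal
projection onto the tangent space of $\iota(M)$. The term $H_g(S_g)$ collects the scalar curvature
corrections of \cite{BH11}. It vanishes when $S_g$ is constant. The DeTurck modified CBF is the
equation
\begin{equation} \label{eq deturck}
\partial_tg=2(n-2)\left(B(g)+P(g)g\right)+H_g(S_g)+\cL_{Z(g)}g,\qquad g(0)=g_0,
\end{equation}
for metrics in $\cU$. For a metric $\gamma$ let
$\cA_\gamma\doteqdot\gamma^{ij}\gamma^{kl}D_iD_jD_kD_l$, acting on tensors of any type.

\begin{lemma} \label{lem gauge}
We have $Z(g)=O_3$, and \eqref{eq deturck} has the form
\begin{equation} \label{eq parabolic form}
\partial_tg+\cA_gg=N(g),\qquad N(g)=O_3+2(n-2)P(g)g .
\end{equation}
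\end{lemma}

\begin{proof}
By \eqref{eq bach},
\[
2(n-2)B+H_g(S_g)=2\Delta\Rc+O_2 .
\]
In local coordinates put $V^k=g^{ij}\Gamma_{ij}^k$ and $\Box=g^{ab}\partial_a\partial_b$.
Then $\Delta_g\iota=\Box\iota-V^k\partial_k\iota$, so that
$\Delta_g^2\iota=-(\Box V^k)\partial_k\iota+O_2$ and $Z^k=-\Box V^k+O_2$. The usual coordinate formula
for the Ricci tensor is
\[
2R_{ij}=-\Box g_{ij}+g_{ik}\partial_jV^k+g_{jk}\partial_iV^k+O_1 .
\]
Therefore
\begin{align*}
2\Delta R_{ij}&=-\Box^2g_{ij}+g_{ik}\Box\partial_jV^k+g_{jk}\Box\partial_iV^k+O_3,\\
(\cL_Zg)_{ij}&=-g_{ik}\Box\partial_jV^k-g_{jk}\Box\partial_iV^k+O_3 .
\end{align*}
The sum is $-\Box^2g_{ij}+O_3=-(\cA_gg)_{ij}+O_3$.
\end{proof}

By Lemma \ref{lem pressure} and \eqref{eq moser}, the operator $N$ obeys the estimates of a third
order differential operator. Namely, for $g,g'\in\cU$,
\begin{align}
|N(g)-N(g')|_1&\leq C|g-g'|_4, \label{eq N lip}\\
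|N(g)|_{k+\alpha}&\leq C_R\left(1+|g|_{k+3+\alpha}\right)
\quad\text{if } |g|_{4+\alpha}\leq R \text{ and } 1\leq k\leq5 . \label{eq N tame}
\end{align}

%%%%%%%%%%%%%
\subsection{A contraction lemma and the solution of \eqref{eq deturck}} \label{subsect contraction}

We use the following form of linear Schauder theory, in which no H\"older continuity in time is
required (\cite{Bo13, DZ15}).

\begin{lemma} \label{lem linear}
Let $\gamma\in Y^{4+\alpha}_{T_0}$ be a family of metrics, $T\leq T_0$, and $k\in\{0,\dots,4\}$.
For each $f\in Y^{k+\alpha}_T$ the problem
\[
\partial_tu+\cA_\gamma u=f,\qquad u(0)=0
\]
has a unique solution in $X^{4+\alpha}_T$. It satisfies
$\|u\|_{X^{k+4+\alpha}_T}\leq C\|f\|_{Y^{k+\alpha}_T}$, with $C$ independent of $T$ and $f$.
\end{lemma}

The cited results are stated in Euclidean space, so we recall the routine passage to $M$.
Uniqueness follows from G\aa rding's inequality. If $\gamma$ and $f$ are smooth and $f$ vanishes near
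$t=0$, there is a smooth solution (\cite[\S 3]{BH11}), which we extend by zero to $t<0$. The interior
estimate \cite[Theorem 2.2]{DZ15}, applied in finitely many charts, gives
$\|u\|_{X^{4+\alpha}_t}\leq C(\|f\|_{Y^\alpha_t}+\sup_{s\leq t}|u(s)|_0)$ for $t\leq T$.
Here $C$ depends on $\gamma$ only through its ellipticity and its $Y^{\alpha}_{T_0}$-norm.
Since $|u(t)|_0\leq\int_0^t|\partial_su|_0\,ds$, Gronwall's inequality removes the last term.
Applying the result to $Du,\dots,D^ku$ in turn gives the estimate for $k\leq4$. General $\gamma$ and
$f$ are handled by approximating them with bounded norms and passing to the limit in
$u(t)=\int_0^t(f-\cA_\gamma u)\,ds$.

The next lemma is a version of the classical fixed point argument for parabolic equations
(cf. \cite[Chapter 8]{Lu95} and \cite{Hu15}). It does not require $G$ to be local or differentiable.

\begin{lemma} \label{lem contraction}
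Let $\gamma\in Y^{4+\alpha}_{T_0}$ be a family of metrics, $m\in\{4,5\}$, and $\delta>0$.
Let $G$ be a continuous map from $[0,T_0]\times\{u\in C^m:|u|_m\leq\delta\}$ to $C^0$.
Suppose that $|G(t,0)|_{m-4+\alpha}$ is bounded, and that for each $R$
\begin{equation} \label{eq G lip}
|G(t,u)-G(t,v)|_{m-4+\alpha}\leq C_R\left(|u-v|_m+|u|_m\,|u-v|_{m+\alpha}\right)
\end{equation}
whenever $|u|_{m+\alpha},|v|_{m+\alpha}\leq R$. Then for some $T>0$ the problem
\[
\partial_tu+\cA_\gamma u=G(t,u),\qquad u(0)=0
\]
has a solution in $X^{m+\alpha}_T$. Any two solutions of this class agree near $t=0$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $X^{m+\alpha}_T$, and let
$\mathcal{B}\doteqdot\{u:u(0)=0,\ \|u\|\leq R\}$. By \eqref{eq time holder}, for $u,v\in\mathcal{B}$,
\[
|u(t)|_m\leq CRT^{\alpha/4},\qquad |u(t)-v(t)|_m\leq CT^{\alpha/4}\|u-v\| .
\]
So for small $T$ the section $G(\cdot,u)$ is defined and lies in $Y^{m-4+\alpha}_T$. Let $\Phi(u)$ be
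the solution given by Lemma \ref{lem linear} with $f=G(\cdot,u)$. Then $\|\Phi(0)\|\leq R_0$ for some
$R_0$ independent of $T$, and \eqref{eq G lip} gives
\[
\|\Phi(u)-\Phi(v)\|\leq C\,C_R(1+R)\,T^{\alpha/4}\|u-v\| .
\]
For any $R\geq2R_0$ we can choose $T$ so that the factor on the right is at most $\frac12$.
Then $\Phi$ is a contraction of $\mathcal{B}$ into itself, and its fixed point is a solution.
Two given solutions both lie in $\mathcal{B}$ when $R$ is large, so they agree on the corresponding
interval $[0,T]$.
\end{proof}

\begin{proposition} \label{prop deturck}
For some $T>0$ equation \eqref{eq deturck} has a solution $g\in X^{4+\alpha}_T$ with values in $\cU$.
Any two such solutions agree near $t=0$.
\end{proposition}

\begin{proof}
With $g=g_0+u$, equation \eqref{eq parabolic form} reads
\[
\partial_tu+\cA_{g_0}u=G(u)\doteqdot\cA_{g_0}u-\cA_gg+N(g).
\]
The map $G$ is continuous from $C^4$ to $C^0$, and $G(0)\in C^\alpha$. For $g'=g_0+v$ we have
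\[
G(u)-G(v)=(\cA_{g_0}-\cA_g)(u-v)+(\cA_{g'}-\cA_g)g'+N(g)-N(g').
\]
Since $|(\cA_g-\cA_{g'})w|_\alpha\leq C|g-g'|_\alpha|w|_{4+\alpha}$ on $\cU$, this identity and
\eqref{eq N lip} give \eqref{eq G lip} with $m=4$. Now apply Lemma \ref{lem contraction}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the gauge: existence and uniqueness of CBF} \label{sect wellposed}

In this section $g\in X^{4+\alpha}_T$ is the solution from Proposition \ref{prop deturck}, and
constants may depend on it. We show that $g$ has constant scalar curvature and that the flow of
$-Z(g)$ is of class $C^{5+\alpha}$. Theorem \ref{thm main} is then proved in the last two subsections.

%%%%%%%%%%%%%
\subsection{Smoothing and the scalar curvature of $g(t)$}

\begin{lemma} \label{lem smoothing}
We have $tg\in X^{8+\alpha}_T$ and $|g(t)|_{9+\alpha}\leq Ct^{-5/4}$.
\end{lemma}

\begin{proof}
The tensor $tg$ vanishes at $t=0$ and satisfies
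\[
(\partial_t+\cA_g)(tg)=g+tN(g).
\]
Let $1\leq k\leq4$. If $tg\in X^{k+3+\alpha}_T$, then the right-hand side is in $Y^{k+\alpha}_T$ by
\eqref{eq N tame}, and Lemma \ref{lem linear} gives $tg\in X^{k+4+\alpha}_T$. Starting from $k=1$ we
arrive at $tg\in X^{8+\alpha}_T$. Hence $|g(t)|_{8+\alpha}\leq Ct^{-1}$, and
$|g(t)|_{5+\alpha}\leq Ct^{-1/4}$ by interpolation.

Next, $v\doteqdot t^{5/4}Dg=t^{1/4}D(tg)$ belongs to $X^{4+\alpha}_T$, vanishes at $t=0$, and satisfies
\[
(\partial_t+\cA_g)v=\tfrac54t^{1/4}Dg+t^{5/4}\left(DN(g)+\cA_gDg-D(\cA_gg)\right).
\]
The commutator $\cA_gDg-D(\cA_gg)$ is $O_4$. By \eqref{eq moser} and \eqref{eq N tame}, the expression
in the large parentheses has $C^{4+\alpha}$-norm at most $C(1+|g|_{8+\alpha})\leq Ct^{-1}$.
So the right-hand side is in $Y^{4+\alpha}_T$, and Lemma \ref{lem linear} gives
$v\in X^{8+\alpha}_T$.
\end{proof}

\begin{lemma} \label{lem deturck keeps S}
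We have $S_{g(t)}=s_0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
For $t>0$, Lemma \ref{lem smoothing} allows us to compute $\partial_t\sigma=S'_g(\partial_tg)$
classically. We have $H_g(S_g)=H_g(\sigma)$, and
\[
\tr H_g(\sigma)=2\Delta\sigma,\qquad
\nabla^2\cdot H_g(\sigma)=\Delta^2\sigma+\tfrac{n-2}{n-1}\nabla^i(R_{ij}\nabla^j\sigma).
\]
Together with \eqref{eq var S} and $S'_g(\cL_Zg)=Z(\sigma)$, this gives
\[
\partial_t\sigma+\Delta^2\sigma=\tfrac{n-2}{n-1}\nabla^i(R_{ij}\nabla^j\sigma)-\Rc\cdot H_g(\sigma)
+Z(\sigma)-2(n-2)P(g)\sigma .
\]
The right-hand side is linear and of second order in $\sigma$, and its coefficients are bounded on
$M\times[0,T]$. The tensor $\partial_tg$ is also bounded. Bochner's formula gives
$\|\sigma\|_{W^{2,2}}\leq C(\|\Delta\sigma\|_{L^2}+\|\sigma\|_{L^2})$, so
\[
\frac{d}{dt}\|\sigma\|_{L^2}^2\leq-2\|\Delta\sigma\|_{L^2}^2+C\|\sigma\|_{L^2}\|\sigma\|_{W^{2,2}}
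\leq C\|\sigma\|_{L^2}^2 .
\]
The function $\|\sigma\|_{L^2}^2$ is continuous on $[0,T]$ and is zero at $t=0$. Hence it vanishes.
\end{proof}

%%%%%%%%%%%%%
\subsection{Regularity of the DeTurck diffeomorphisms}

Write $Z(t)=Z(g(t))$. Since $Z=O_3$, we have $Z\in Y^{1+\alpha}_T$. So the equation
\begin{equation} \label{eq ode}
\partial_t\varphi_t=-Z(t)\circ\varphi_t,\qquad\varphi_0=\operatorname{Id}
\end{equation}
has a unique solution. It consists of $C^1$ diffeomorphisms, and $t\mapsto\varphi_t$ is Lipschitz in
the $C^1$-norm. Lemma \ref{lem smoothing} and \eqref{eq moser} give
$|Z(t)|_{6+\alpha}\leq Ct^{-5/4}$, and by interpolation
\begin{equation} \label{eq Z bounds}
|Z(t)|_5\leq Ct^{\frac{\alpha}{4}-1},\qquad |Z(t)|_6\leq Ct^{\frac{\alpha-1}{4}-1}.
\end{equation}
The bound $|Z(t)|_{5+\alpha}\leq Ct^{-1}$ just fails to be integrable. We get around this by splitting
the time integral at the parabolic scale, as is done in the proof of Schauder estimates.

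\begin{lemma} \label{lem flow}
The maps $\varphi_t$, $t\in[0,T]$, are bounded in $C^{5+\alpha}$.
\end{lemma}

\begin{proof}
Using a tubular neighborhood and a cutoff function, extend $Z$ to a compactly supported vector field
on $\mathbb{R}^d$ with the same bounds. For $\epsilon>0$ let $\phi_t$, $t\in[\epsilon,T]$, be the flow
of $-Z$ with $\phi_\epsilon=\operatorname{Id}$. It is of class $C^6$, and on $M$ it converges
uniformly to $\varphi_t$ as $\epsilon\to0$. By the Arzel\`a--Ascoli theorem it is enough to bound the
derivatives of $\phi_t$ independently of $\epsilon$.

For $1\leq j\leq5$ the chain rule gives
\begin{equation} \label{eq chain}
\partial_t\partial^j\phi=-(\partial Z\circ\phi)\,\partial^j\phi
+\sum_{i=2}^j(\partial^iZ\circ\phi)*Q_{ij},
\end{equation}
where $Q_{ij}$ is a polynomial in $\partial\phi,\dots,\partial^{j-1}\phi$. Since $|Z|_5$ is integrable
in time, Gronwall's inequality bounds $\partial\phi,\dots,\partial^5\phi$ one after another.
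In particular $\phi$ and all the $Q_{i5}$ are uniformly Lipschitz.

Fix two points $x,y$ with $\rho\doteqdot|x-y|\in(0,1]$, and let
$w(t)\doteqdot|\partial^5\phi_t(x)-\partial^5\phi_t(y)|$. From \eqref{eq chain} with $j=5$ and the
boundedness of $|Z|_1$ we get
\[
w(t)\leq C\int_\epsilon^t\left(w(s)+\rho|Z(s)|_5+\min\{|Z(s)|_5,\ \rho|Z(s)|_6\}\right)ds,
\]
where the minimum comes from the difference of the values of $\partial^5Z\circ\phi$.
By \eqref{eq Z bounds}, the integral of the minimum is at most
\[
C\int_0^{\rho^4}s^{\frac{\alpha}{4}-1}ds+C\rho\int_{\rho^4}^\infty s^{\frac{\alpha-1}{4}-1}ds
=C\left(\frac{4}{\alpha}+\frac{4}{1-\alpha}\right)\rho^\alpha .
\]
Gronwall's inequality now gives $w(t)\leq C\rho^\alpha$.
\end{proof}

%%%%%%%%%%%%%
\subsection{Proof of the existence part of Theorem \ref{thm main}} \label{subsect existence}

Define
\[
\hat g(t)\doteqdot\varphi_t^*g(t),\qquad \hat p(t)\doteqdot P(g(t))\circ\varphi_t,\qquad
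h\doteqdot2(n-2)\left(B(g)+P(g)g\right).
\]
By Lemma \ref{lem deturck keeps S} we have $H_g(S_g)=0$, so \eqref{eq deturck} and \eqref{eq ode} give
\begin{equation} \label{eq pull back}
\partial_t\hat g=\varphi_t^*\left(\partial_tg-\cL_Zg\right)=\varphi_t^*h .
\end{equation}
The operators $B$, $q$, and $L$ commute with pull-back by $C^5$ diffeomorphisms. Hence
$(\hat g,\hat p)$ solves \eqref{eq cbf}, with $\hat g(0)=g_0$ and $S_{\hat g(t)}=s_0$.

It remains to check the regularity. By Lemma \ref{lem pressure}, $P(g)\in Y^{2+\alpha}_T$ and
$h\in Y^\alpha_T$. Lemma \ref{lem flow} and \eqref{eq pull back} then show that
$\hat g\in X^{4+\alpha}_T$ and $\hat p\in Y^{2+\alpha}_T$. By \eqref{eq P lip} and
\eqref{eq time holder},
\[
|h(t)-h(s)|_0\leq C|g(t)-g(s)|_4\leq C|t-s|^{\alpha/4}.
\]
Since $h$ is bounded in $C^\alpha$ and $t\mapsto\varphi_t$ is Lipschitz in $C^1$, the tensor
$\partial_t\hat g=\varphi_t^*h$ is also $\frac{\alpha}{4}$-H\"older in $t$. Thus
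$\hat g\in C^{4+\alpha,1+\frac{\alpha}{4}}$. \hfill$\square$

%%%%%%%%%%%%%
\subsection{Proof of the uniqueness part of Theorem \ref{thm main}}

Let $(\hat g_1,\hat p_1)\in X^{4+\alpha}_{T_1}\times Y^{2+\alpha}_{T_1}$ be any solution of
\eqref{eq cbf} with $\hat g_1(0)=g_0$. By Lemma \ref{lem cbf keeps S} its scalar curvature is $s_0$.
We first show that it agrees with $(\hat g,\hat p)$ near $t=0$.

Consider the equation
\begin{equation} \label{eq map flow}
\partial_t\psi=-\left(\Delta_{\hat g_1}^2(\iota\circ\psi)\right)^{\top},\qquad
\psi_0=\operatorname{Id}
\end{equation}
for maps $\psi_t:M\to M$, where the projection is taken at the point $\psi_t(x)$. We look for
$\psi_t(x)=\exp_x\xi(x,t)$ with a small vector field $\xi$. Let $E$ be the differential of $\exp_x$ at
$\xi(x,t)$, which is invertible. In local coordinates $\partial_t\psi=E\,\partial_t\xi$, and
\[
\left(\Delta_{\hat g_1}^2(\iota\circ\psi)\right)^{\top}
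=\hat g_1^{ij}\hat g_1^{kl}\partial_i\partial_j\partial_k\partial_l\psi+\cdots
=E\,\cA_{\hat g_1}\xi+\cdots,
\]
where the dots contain at most three derivatives of $\xi$ and of $\hat g_1$. So \eqref{eq map flow}
takes the form $\partial_t\xi+\cA_{\hat g_1}\xi=G(t,\xi)$, where $G$ is a smooth function of the point
and of the $3$-jets of $\hat g_1(t)$ and $\xi$. The $3$-jet of $\hat g_1$ is continuous and bounded in
$C^{1+\alpha}$. Hence $|G(t,0)|_{1+\alpha}$ is bounded, and
$|G(t,\xi)-G(t,\eta)|_{1+\alpha}\leq C|\xi-\eta|_5$ on a small ball of $C^5$.
Lemma \ref{lem contraction} with $m=5$ gives a solution $\xi\in X^{5+\alpha}_\tau$ for some $\tau>0$.

For small $\tau$ the maps $\psi_t$ are diffeomorphisms. They and their inverses are bounded in
$C^{5+\alpha}$, with time derivatives that are continuous and bounded in $C^{1+\alpha}$. Therefore
$g_1\doteqdot(\psi_t)_*\hat g_1$ lies in $X^{4+\alpha}_\tau$. After decreasing $\tau$ it takes values
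in $\cU$, and then the second equation in \eqref{eq cbf} gives $\hat p_1=P(g_1)\circ\psi_t$.
Since $\psi_t$ is an isometry from $\hat g_1$ to $g_1$, we have
$\Delta_{\hat g_1}^2(\iota\circ\psi_t)=(\Delta_{g_1}^2\iota)\circ\psi_t$. So \eqref{eq map flow} says that
\[
\partial_t\psi_t=-Z(g_1)\circ\psi_t .
\]
It follows that $\partial_t\hat g_1=\psi_t^*(\partial_tg_1-\cL_{Z(g_1)}g_1)$. As $S_{g_1}=s_0$, this
shows that $g_1$ solves \eqref{eq deturck}. By Proposition \ref{prop deturck}, $g_1=g$ near $t=0$.
Then $\psi_t$ solves \eqref{eq ode}, so $\psi_t=\varphi_t$ and $(\hat g_1,\hat p_1)=(\hat g,\hat p)$
near $t=0$.

We have shown that any two solutions starting from a metric as in Theorem \ref{thm main} agree for a
short time. Let $[0,t_*]$ be the largest interval on which $(\hat g_1,\hat p_1)$ and
$(\hat g,\hat p)$ agree. The metric $\hat g(t_*)$ is of class $C^{4+\alpha}$ and has scalar curvature
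$s_0$. The operator $L_{\hat g(t_*)}$ is invertible, because $\hat g(t_*)$ is isometric to
$g(t_*)\in\cU$. So we can restart at $t_*$, and the two solutions agree beyond $t_*$ unless
$t_*=\min\{T,T_1\}$. This completes the proof of Theorem \ref{thm main}. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
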